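\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{mdalg}{Algorithm}
\newenvironment{Algorithm}{\begin{mdframed}\begin{mdalg}}{\end{mdalg}\end{mdframed}}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]}{\end{mdframed}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic $(\Delta+1)$ Vertex Coloring in $O(n)$ Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

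\begin{document}
\maketitle

\begin{abstract}
Two players each hold a part of the edges of an $n$-vertex graph of maximum degree $\Delta$.
We show that they can agree on a $(\Delta+1)$-coloring \emph{deterministically} with $O(n)$ bits
and $O(\log\log n)$ rounds of communication, without being told $\Delta$.
The number of bits is optimal for every $1\le\Delta\le n/2-1$.
Linear communication was known only for randomized protocols, and the best deterministic bound
was $O(n\log\Delta)$.
We also settle the case where the two edge sets may overlap: given $\Delta\le n/3$, the
randomized complexity is $\Theta(n)$ and the deterministic complexity is $\Theta(n\Delta)$.
\end{abstract}

\section{Introduction}

Every graph of maximum degree $\Delta$ can be properly colored with $\Delta+1$ colors: visit the
vertices one at a time, and give each a color that its neighbors do not have.
The task becomes much harder when nobody sees the whole graph, and it is a standard benchmark
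for streaming~\cite{ACK19,ACGS23} and distributed~\cite{BKM20,GK21} algorithms.
In both settings, a recurring question is how much the algorithms owe to randomness.

We consider this question in Yao's two-party model~\cite{Yao79,KN97}, with the edges divided
between Alice and Bob.
For connectivity and bipartiteness, deterministic protocols need $\Omega(n\log n)$
bits~\cite{HMT88}.
For $(\Delta+1)$-coloring, Flin and Mittal~\cite{FM25} gave a zero-error randomized protocol
with $O(n)$ bits in expectation, and a matching lower bound for $\Delta=2$.
Their protocol is sequential.
Chang, Mishra, Nguyen and Salim~\cite{CMNS25} achieved the same expected cost in
$O(\log\log n\cdot\log\Delta)$ rounds.

Both protocols need randomness, the value of $\Delta$, and disjoint edge sets.
Without randomness, the best bound we know of is $O(n\log\Delta)$ bits, with a sequential
protocol recorded in~\cite{FM25} (who credit Stoeckl).
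Assadi, Chakrabarti, Ghosh and Stoeckl~\cite{ACGS23} gave a deterministic protocol with
$O(\log\Delta\log\log\Delta)$ rounds and $O(n\log^4 n)$ bits.
Without disjointness, the best bound is $O(n\log\Delta)$, with randomness~\cite{FM25}.
Flin and Mittal asked about removing each of the three assumptions.

\subsection{Our Contributions}

We show that each assumption can be removed at no asymptotic cost.
Our main result removes the first two together, and also improves the number of rounds
of~\cite{CMNS25}.

\begin{result}
\begin{restatable}{theorem}{DetUB}\label{thm:det}
There is a deterministic protocol that finds a $(\Delta+1)$-coloring of any $n$-vertex graph
whose edges are partitioned between two players, using $O(n)$ bits and $O(\log\log n)$ rounds.
The players are not given the maximum degree $\Delta$.
\end{restatable}
\end{result}

The players never learn $\Delta$, which would take $\omega(n)$ bits~\cite{FM25}.
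Our second result removes the third assumption.

\begin{result}
\begin{restatable}{theorem}{OverlapUB}\label{thm:overlap}
There is a zero-error randomized protocol that, given $\Delta$, finds a $(\Delta+1)$-coloring
using $O(n)$ bits in expectation, even if the edge sets of the players overlap.
\end{restatable}
\end{result}

It is natural to hope for a common generalization of the two theorems, or for a version of
Theorem~\ref{thm:det} with the $\Delta$ colors promised by Brooks' theorem.
We rule out both.
With overlapping edges, deterministic protocols need $\Theta(n\Delta)$ bits for all
$\Delta\le n/3$ (Theorem~\ref{thm:lb-overlap}).
With partitioned edges, deterministic $\Delta$-coloring needs $\Omega(n\log(n/\Delta))$ bits
(Theorem~\ref{thm:lb-brooks}); for $3\le\Delta\le n^{1-\Omega(1)}$ this matches the $O(n\log n)$
upper bound sketched in~\cite{FM25}.
Finally, Chang, Dolatabadi and Nguyen~\cite{CDN26} asked whether vertex coloring gets cheaper as
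$\Delta$ grows, as they showed for edge coloring.
A short counting argument shows that $\Omega(n)$ bits are needed for all $1\le\Delta\le n/2-1$
(Theorem~\ref{thm:lb-linear}).

\subsection{Technical Overview}

\paragraph{The Deterministic Upper Bound.}
We use two ideas from~\cite{ACGS23}, which in turn builds on~\cite{BKM20,GK21}.
First, if the quality of a random seed is the sum of a term known to Alice and a term known to
Bob, then a good seed can be found by exchanging partial sums.
Second, a vertex can find a color by descending through smaller and smaller sets of colors,
choosing each with probability proportional to its \emph{slack}, a lower bound on its number of
available colors.

A descent from the whole palette costs at least $\log\Delta$ bits per vertex, so we skip most of
it.
When a $p$ fraction of the vertices is left, we arrange that almost all of them have slack
$\poly(p)\cdot\Delta$, by keeping some of their neighbors uncolored.
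As observed in~\cite{FM25}, a random set of $\poly(1/p)$ colors then inherits its share of the
slack.
A single seed sends all vertices to such sets, and the remaining descent is short.
This colors a constant fraction of the remaining vertices in $O(1)$ rounds and $O(n\sqrt p)$
bits, and these costs form a geometric series, much like the random color trials
of~\cite{CMNS25}.

Constant-factor progress would take $\log n$ phases.
To go faster, each vertex makes several descents and obtains a list of colors.
Once $p\le\log^{-4}n$, the players can afford to exchange all edges whose lists intersect, as in
palette sparsification~\cite{ACK19}, and run the greedy algorithm on the lists.
The difficulty is that the success of this run depends on both inputs at once.
We get around it with a potential that takes the maximum over \emph{all} ways of selecting
colors from the lists.
Each player can evaluate their half of it alone, and it stays small enough to go from $p$ to
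$p^{1.005}$ in one phase.

\paragraph{Overlapping Edges.}
Testing random colors is cheap for a vertex with a sparse neighborhood, since many of its
neighbors can be made to share colors~\cite{MR02,EPS15}.
For a vertex with a dense neighborhood, we show that one of the two players can reconstruct
almost the entire neighborhood from their own edges.
This is a robust form of the fact that a graph or its complement is connected.
That player can then discard most of the bad colors without communicating.

\paragraph{The Lower Bounds.}
Coloring has an $O(n)$-bit non-deterministic protocol, so we need a method that is specific to
determinism.
We reduce from list non-equality, whose hardness comes from the rank bound~\cite{MS82}.
In our graphs, a monochromatic pair certifies that two long strings are different.

\section{Preliminaries}

\paragraph{Notation.}
The input is a graph $G$ with vertex set $[n]=\{1,\dots,n\}$ and edge set $E_A\cup E_B$.
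We write $N(v)$ and $d_v$ for the neighborhood and degree of $v$, and $N[v]=N(v)\cup\{v\}$.
For a player $P\in\{A,B\}$, the same objects in $E_P$ are $N_P(v)$ and $d_P(v)$.
Given a partial coloring, a color is \emph{available} to $v$ if no neighbor of $v$ has it.
Logarithms are in base two, and $x_+=\max\{x,0\}$.
We assume throughout that $n$ exceeds a large constant, and we do not optimize constants.

\paragraph{Model.}
Alice holds $E_A$ and Bob holds $E_B$, and both must output the same proper coloring.
A round is one message, and local computation is free.
An object is \emph{public} if both players know it.
Randomized protocols use public coins.
The sets $E_A$ and $E_B$ are disjoint except in Section~\ref{sec:overlap} and
Theorem~\ref{thm:lb-overlap}.

\subsection{Concentration Inequalities}

Besides the inequalities of Markov and Chebyshev, we need two standard bounds; see~\cite{BLM13}.

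\begin{proposition}[Hoeffding--Azuma]\label{prop:hoeffding}
Suppose $X_1,\dots,X_N$ are revealed in turn and, given the past, each $X_i$ has mean at most $0$
and lies in an interval of length $1$.
Then $\Pr[\sum_i X_i>t]\le e^{-2t^2/N}$ for $t>0$.
Moreover, the maximum of $K$ such sums, which may depend on each other, has expectation at most
$\sqrt{N\ln(K)/2}$.
\end{proposition}

\begin{proposition}[Efron--Stein]\label{prop:es}
Let $Z$ be a function of finitely many independent random variables, and let $Z^{(i)}$ be its
value after the $i$-th variable is resampled.
Then $\Var Z\le\sum_i\E[(Z-Z^{(i)})_+^2]$.
\end{proposition}

\section{Deterministic Upper Bound}

This section proves the main theorem.

\DetUB*

The players maintain a public proper partial coloring.
Let $X_P(v)$ be the set of colors that appear on $N_P(v)$.
The \emph{slack} of $v$ in a set $Q$ of colors is
\[
  \sigma_v(Q)=|Q|-|Q\cap X_A(v)|-|Q\cap X_B(v)|.
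\]
Slack is additive over disjoint sets.
If $\sigma_v(\{c\})>0$, then $\sigma_v(\{c\})=1$ and $c$ is available to $v$.

\subsection{Agreeing on a Seed}

The following lemma combines Newman's sampling argument~\cite{New91} with the search over seeds
from~\cite{ACGS23}.

\begin{lemma}\label{lem:seed}
Let $\omega$ be a random variable with a public distribution, and let $c$ be a constant.
Suppose that Alice knows $f_A$ and Bob knows $f_B$, where both belong to a public family of at
most $2^{n^2}$ functions of $\omega$ with values in $[0,n^c]$.
With $O(1)$ rounds and $O(\sqrt n)$ bits, they can deterministically agree on an outcome
$\omega^*$ with
\[
  f_A(\omega^*)+f_B(\omega^*)\le\E[f_A(\omega)+f_B(\omega)]+1/n .
\]
\end{lemma}

\begin{proof}
Let $k=\lceil n^{1/3}\rceil$, and let $N$ be the least power of $k$ that is at least
$8n^{2c+4}$.
By Proposition~\ref{prop:hoeffding}, the average of a fixed function over $N$ independent
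outcomes exceeds its mean by more than $1/(4n)$ with probability at most $e^{-n^2}$.
So there is a list of $N$ outcomes for which this happens to no function in the family, and the
players fix such a list without communicating.
They round their values up to multiples of $1/(4n)$.
The rounded sum now averages at most $\E[f_A+f_B]+1/n$ over the list.

The players cut the list into $k$ equal parts, exchange their totals on each part, and recurse
on the part with the least combined total.
The average never increases.
There are $\log_k N=O(1)$ steps, each costing $O(k\log n)$ bits.
\end{proof}

The condition on the family holds whenever $f_P$ is determined by $E_P$ and public information.
We call $f_P$ the \emph{objective} of $P$.
All objectives below are clearly bounded by $n^{O(1)}$.

\subsection{Building Short Lists}

Let $W$ be a non-empty ordered set of uncolored vertices.
For $v\in W$, let $N_P^<(v)$ be the set of vertices of $N_P(v)\cap W$ that precede $v$, and put
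$b_P(v)=|N_P^<(v)|$ and $b(v)=b_A(v)+b_B(v)$.

We will give each $v\in W$ a list $c_{v,1},\dots,c_{v,\ell}$, in which an entry is a color or the
blank symbol $\bot$.
A \emph{selection} is a vector $J\in[\ell]^W$.
Under $J$, the entry $c_{v,j}$ is \emph{hit by $P$} if it is not blank and equals $c_{u,J_u}$ for
some $u\in N_P^<(v)$.
Among the entries of $v$, we measure the unusable ones by
\[
  \beta(v,J)=\frac1\ell\big(\#\{\text{blank}\}+\#\{\text{hit by }A\}+\#\{\text{hit by }B\}\big).
\]
If the entries were drawn uniformly from $w_v$ available colors, we would expect $\beta(v,J)$ to
be at most $b(v)/w_v$.
The main lemma of this section nearly achieves this for all selections at once.

\begin{lemma}\label{lem:lists}
Let the ordered set $W$, integers $m,\ell\in[n]$, a real $\rho\in(0,1/2]$ and integers $w_v$ be
public.
Suppose that every $v\in W$ satisfies
\begin{equation}\label{eq:weights}
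  w_v>|N(v)\cap W|\qquad\text{and}\qquad\sigma_v([m])\ge w_v+(\rho m-2)_+ .
\end{equation}
Put $\eta=12\rho+300\ell^{-1/3}$.
With $O(1)$ rounds and $O(|W|\ell\rho^{-1/18}+\sqrt n)$ bits, the players can deterministically
agree on lists such that each $c_{v,j}$ is blank or a color in $[m]$ available to $v$, and:
\begin{enumerate}
\item[(a)] every selection $J$ satisfies $\sum_{v\in W}\big(\beta(v,J)-b(v)/w_v\big)_+\le\eta|W|$;
\item[(b)] at most $\eta\ell^3|W|$ edges of $G[W]$ join vertices whose lists share a color.
\end{enumerate}
\end{lemma}

To build the lists, we create a \emph{token} $\tau=(v,j)$ for every entry.
Until it is discarded, a token has a \emph{cell}, which is a set of colors, and a weight
$w(\tau)>0$.
Initially the cell is $[m]$ and the weight is $w_v$.
In a \emph{move}, every cell is split into labeled parts, in the same way for all its tokens.
Each remaining token $\tau$ then independently picks a part of its cell as its new cell, and
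receives a new weight $w'$ that depends only on $\tau$ and that part.
The move is \emph{fair} if each part is picked with probability at most $w'/w(\tau)$.

For a remaining token $\tau=(v,j)$, let $y_P(\tau,J)$ count the vertices $u\in N_P^<(v)$ whose
token $(u,J_u)$ is in the cell of $\tau$.
Let $h_P(\tau)$ count all tokens of vertices in $N_P^<(v)$ that are in this cell.
Discarded tokens are in no cell.
Put $r_P(\tau,J)=\min\{1,y_P(\tau,J)/w(\tau)\}$, and $r_P(\tau,J)=0$ if $\tau$ is discarded.
Define
\[
  F_P=\max_J\sum_{v\in W}\bigg(\frac1\ell\sum_{j=1}^{\ell}r_P\big((v,j),J\big)
      -\frac{b_P(v)}{w_v}\bigg)_+,
  \qquad
  H_P=\sum_{\tau\text{ remaining}}\frac{h_P(\tau)}{w(\tau)},
\]
and let $\Phi_P=F_P+\ell^{-3}H_P$.
When the cells and weights are public, $P$ can compute $\Phi_P$ alone.
Discarding tokens never increases $\Phi_P$.

\begin{lemma}\label{lem:move}
A fair move increases $\Phi_P$ by at most $\ell^{-1/3}|W|$ in expectation.
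\end{lemma}

\begin{proof}
We use primes for values after the move, and reveal the choices of the tokens in the order of
their vertices.
Consider a remaining token $\tau=(v,j)$ and any set of $y$ tokens of earlier vertices that were
in its cell.
These have already moved, say $y_i$ of them to the $i$-th part.
If $\tau$ picks part $i$ and gets weight $w'_i$, fairness gives
\begin{equation}\label{eq:fair}
  \E\big[y_i/w'_i\mid\text{past}\big]\le\sum_i\frac{w'_i}{w(\tau)}\cdot\frac{y_i}{w'_i}
  \le\frac{y}{w(\tau)},
\end{equation}
where the sum is over the parts that $\tau$ can pick.
Summing over $\tau$ shows that $\E H'_P\le H_P$.

Next, fix a selection $J$ and a set $S\subseteq W$.
We have $r'_P(\tau,J)\in[0,1]$, and by~\eqref{eq:fair} its mean given the past is at most
$r_P(\tau,J)$.
So Proposition~\ref{prop:hoeffding} applies, with $N=\ell|W|$, to
\[
  Z_{J,S}=\sum_{v\in S}\sum_{j=1}^{\ell}\Big(r'_P\big((v,j),J\big)-r_P\big((v,j),J\big)\Big).
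\]
Since $\sum_v(a_v)_+=\max_S\sum_{v\in S}a_v$ for any reals $a_v$, we have
$F'_P\le F_P+\max_{J,S}Z_{J,S}/\ell$.
There are $(2\ell)^{|W|}$ pairs $(J,S)$, and hence
\[
  \E F'_P-F_P\le\frac1\ell\sqrt{\frac{\ell|W|\cdot|W|\ln(2\ell)}{2}}
  =|W|\sqrt{\frac{\ln(2\ell)}{2\ell}}\le\ell^{-1/3}|W| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Initially $F_A=F_B=0$ and $H_A+H_B=\ell^2\sum_v b(v)/w_v\le\ell^2|W|$, so
$\Phi_A+\Phi_B\le|W|/\ell$.
We make $97$ moves.
After each, every remaining token $\tau=(v,j)$ with cell $Q$ will satisfy
\begin{equation}\label{eq:token}
  |Q|\le\rho^{-4}\qquad\text{and}\qquad 0<w(\tau)\le\sigma_v(Q).
\end{equation}

\emph{The first move.}
Let $t=\max\{1,\lfloor\rho^3m\rfloor\}$.
Throw each color of $[m]$ independently into one of $t$ parts, uniformly at random.
Each token $(v,j)$ picks a uniformly random part $Q$ and gets weight $w_v/t$.
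Conditioned on the partition, this move is fair.

Write $\sigma_{v,P}(Q)=|Q|/2-|Q\cap X_P(v)|$, so that $\sigma_v=\sigma_{v,A}+\sigma_{v,B}$.
Player $P$ \emph{rejects} the token if
\[
  |Q|>\rho^{-4}\qquad\text{or}\qquad\sigma_{v,P}(Q)<\frac{\sigma_{v,P}([m])}{t}-\frac{\rho m}{4t}.
\]
As $\E|Q|=m/t\le2\rho^{-3}$, the first event has probability at most $2\rho$.
The second is impossible if $t=1$.
If $t\ge2$, note that $\sigma_{v,P}(Q)$ has mean $\sigma_{v,P}([m])/t$ and variance at most
$m/(4t)$.
By Chebyshev's inequality, the second event has probability at most $4t/(\rho^2m)\le4\rho$.

A token that neither player rejects satisfies~\eqref{eq:token}.
For $t=1$ this is immediate from~\eqref{eq:weights}.
For $t\ge2$ we have $\rho m\ge4$, so~\eqref{eq:weights} gives
$t\sigma_v(Q)\ge\sigma_v([m])-\rho m/2\ge w_v$.

The players fix the partition and the choices of all tokens by Lemma~\ref{lem:seed}.
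The objective of $P$ is the new value of $\Phi_P$, before anything is discarded, plus $1/\ell$
for each token that $P$ rejects.
Its expectation exceeds the old $\Phi_P$ by at most $(\ell^{-1/3}+6\rho)|W|$.
Each player then sends one bit per token, and the rejected tokens are discarded.

\emph{The other $96$ moves.}
Let $k=\lceil\rho^{-1/24}\rceil$.
Split every cell $Q$ by a fixed rule into parts $Q_1,\dots,Q_k$ of size at most
$\lceil|Q|/k\rceil$.
For every remaining token $\tau=(v,j)$, the players exchange the numbers $|Q_i\cap X_P(v)|$, so
that $w'_i=\sigma_v(Q_i)_+$ becomes public.
The token picks $Q_i$ with probability $w'_i/\sum_{i'}w'_{i'}$ and gets weight $w'_i$.
This is fair because $\sum_i w'_i\ge\sigma_v(Q)\ge w(\tau)$, and it preserves~\eqref{eq:token}.
The players fix the outcome by Lemma~\ref{lem:seed}, with the new $\Phi_P$ as objective.
The move costs $O(k\log(1/\rho))=O(\rho^{-1/18})$ bits per token, plus $O(\sqrt n)$ bits.

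\emph{The lists.}
Since $k^{96}\ge\rho^{-4}$, every remaining token $(v,j)$ ends with weight $1$ in a cell $\{c\}$,
where $c$ is available to $v$.
We set $c_{v,j}=c$, and make the entries of discarded tokens blank.
Adding up the increases over all moves and using $1/n\le\ell^{-1/3}|W|$, we get
\[
  \Phi_A+\Phi_B+\frac{\#\{\text{blank entries}\}}{\ell}
  \le\frac{|W|}{\ell}+12\rho|W|+97\Big(2\ell^{-1/3}|W|+\frac1n\Big)\le\eta|W| .
\]
Now $r_P((v,j),J)$ is the indicator that $c_{v,j}$ is hit by $P$, so the bound on $F_A+F_B$ and
the blank entries gives~(a).
Each edge in~(b) contributes at least $1$ to $H_A+H_B$, which gives~(b).
\end{proof}

\subsection{Keeping Slack in Reserve}

The protocol runs in phases, and phase $i$ starts with at most $p_in$ uncolored vertices.
Let $p_0=1$.
If $p_i>\log^{-4}n$, the phase is \emph{slow} and $p_{i+1}=0.9p_i$.
Otherwise it is \emph{fast} and $p_{i+1}=p_i^{1.005}$.
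There is a phase for every $i$ with $p_i\ge1/n$, so there are $O(\log\log n)$ phases.
Since $n$ is large, we always have $p_{i+1}\le0.9p_i$.
Put
\[
  q_i=10^{-4}p_i^3\qquad\text{and}\qquad\rho_i=q_i^2/4 .
\]

To guarantee~\eqref{eq:weights}, we fix sets $R_0\supseteq R_1\supseteq\cdots$ in advance, and
leave $R_i$ uncolored until phase $i$ is over.
A vertex $v$ is \emph{$i$-poor for $P$} if $d_P(v)\ge q_i^{-2}$ and
$|N_P(v)\cap R_i|<q_id_P(v)/2$.

\begin{lemma}\label{lem:reserve}
With $O(1)$ rounds and $O(\sqrt n)$ bits, the players can agree on nested sets $R_i$ such that,
for every phase $i$, at most $p_i^2n/100$ vertices are in $R_i$ or are $i$-poor for some player.
\end{lemma}

\begin{proof}
Draw independent uniform $x_v\in[0,1]$ and let $R_i=\{v:x_v\le q_i\}$.
By Chebyshev's inequality, a vertex is $i$-poor for $P$ with probability at most $4q_i$.
Alice's objective is $\sum_ip_i^{-2}(|R_i|+\#\{i\text{-poor for }A\})$, and Bob's is
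$\sum_ip_i^{-2}\,\#\{i\text{-poor for }B\}$.
Their sum has expectation at most $9\cdot10^{-4}n\sum_ip_i\le0.009n$.
Lemma~\ref{lem:seed} finds an outcome where it is at most $n/100$.
\end{proof}

The next lemma also replaces the unknown $\Delta+1$ by an estimate from below that is accurate
enough for the current phase.

\begin{lemma}\label{lem:prepare}
Let $U\supseteq R_i$ be the set of uncolored vertices, and let $W$ consist of the vertices of
$U\setminus R_i$ that are $i$-poor for neither player.
With $O(1)$ rounds and $O(|U|\log(1/\rho_i)+\log n)$ bits, the players can agree on $W$, an
integer $m\le\Delta+1$, and weights that satisfy~\eqref{eq:weights} with $\rho=\rho_i$.
\end{lemma}

\begin{proof}
We drop the index $i$.
The players learn $W$ by sending one bit each per vertex of $U$.
They compute $M=1+\max_{P,v}d_P(v)$, which satisfies $M\le\Delta+1\le2M$, and set
$g=\lceil\rho M\rceil$.
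For each $v\in U$, player $P$ sends $d_P(v)$ rounded down to a multiple of $g$, and
$|N_P(v)\cap W|$ rounded up to a multiple of $g$.
This takes $O(\log(1/\rho))$ bits per vertex.

Let $m$ be the maximum of $M$ and, over $v\in U$, one plus the sum of the two rounded degrees of
$v$.
Let $w_v$ be one plus the sum of the two rounded values of $|N_P(v)\cap W|$.
Then $M\le m\le\Delta+1$, and for $v\in W$,
\[
  m-d_v\ge1-2(g-1),\qquad 1\le w_v-|N(v)\cap W|\le1+2(g-1).
\]
We claim that every $v\in W$ satisfies
\begin{equation}\label{eq:margin}
  m-d_v+|N(v)\cap R|\ge1+4(g-1).
\end{equation}
This is clear if $g=1$.
Otherwise $\rho M>1$ and $g-1<\rho M$.
If $d_v\le M/2$, then $m-d_v\ge M/2\ge5\rho M$, which suffices.
If not, some player has $d_P(v)>M/4>q^{-2}$.
As $v$ is not poor, $|N(v)\cap R|\ge qM/8\ge6\rho M>6(g-1)$, and~\eqref{eq:margin} follows again.

Since $E_A$ and $E_B$ are disjoint, $|X_A(v)|+|X_B(v)|$ is at most the number of colored
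neighbors of $v$.
Therefore
\[
  \sigma_v([m])\ge m-d_v+|N(v)\cap R|+|N(v)\cap W|\ge w_v+2(g-1).
\]
Finally, $2(g-1)\ge(\rho m-2)_+$ because $m\le2M$.
\end{proof}

\subsection{The Full Protocol}

\begin{Algorithm}\label{alg:det}
A deterministic $O(n)$ communication protocol for $(\Delta+1)$-coloring.
\begin{enumerate}
\item Fix the sets $R_i$ by Lemma~\ref{lem:reserve}.
\item In phase $i$, compute $W$, $m$ and the weights by Lemma~\ref{lem:prepare}.
  If $W\ne\emptyset$, do the following.
  \begin{enumerate}
  \item \emph{Slow phase.}
    Sort $W$ by non-decreasing weight, and build lists of length $\ell=10^{11}$ by
    Lemma~\ref{lem:lists}.
    Choose a selection $J$ as in Lemma~\ref{lem:slow}.
    Each player announces which selected entries they hit.
    Every $v\in W$ whose entry $c_{v,J_v}$ is neither blank nor hit takes that color.
  \item \emph{Fast phase.}
    Let $\eps=p_i^{0.01}$.
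    Order $W$ as in Lemma~\ref{lem:fast}, and build lists of length
    $\ell=\lceil\eps^{-6}\rceil$ by Lemma~\ref{lem:lists}.
    Exchange all edges of $G[W]$ whose lists share a color.
    Going through $W$ in order, give each vertex the first color on its list that is still
    available, if there is one.
  \end{enumerate}
\end{enumerate}
\end{Algorithm}

Both kinds of phase keep the coloring proper and use only colors in $[m]\subseteq[\Delta+1]$.
The greedy step of a fast phase needs no communication, since all edges that matter to it have
been exchanged.

\begin{lemma}\label{lem:slow}
In a slow phase, one use of Lemma~\ref{lem:seed} finds a selection that leaves at most $3|W|/4$
vertices of $W$ uncolored.
\end{lemma}

\begin{proof}
Here $\eta\le1/8$.
Because $W$ is sorted by weight,
\[
  \sum_{v\in W}\frac{b(v)}{w_v}=\sum_{uv\in E(G[W])}\frac1{\max\{w_u,w_v\}}
  \le\frac12\sum_{v\in W}\frac{|N(v)\cap W|}{w_v}\le\frac{|W|}{2}.
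\]
Let $J$ be uniformly random.
The objective of $P$ is the number of selected entries hit by $P$, and Alice also counts the
selected entries that are blank.
As $\beta(v,J)$ does not depend on $J_v$, the sum of the objectives has expectation
$\E\sum_v\beta(v,J)$, which is at most $5|W|/8$ by Lemma~\ref{lem:lists}(a).
Lemma~\ref{lem:seed} adds at most $1/n\le|W|/8$.
\end{proof}

\begin{lemma}\label{lem:fast}
In a fast phase, one use of Lemma~\ref{lem:seed} finds an order that leaves at most
$306\eps|W|$ vertices of $W$ uncolored.
\end{lemma}

\begin{proof}
Write $e_P=|N_P(v)\cap W|$.
Player $P$ \emph{flags} $v$ if $b_P(v)>(1-\eps)(e_P+\frac12)$, that is, if $e_P-b_P(v)<a$ for
$a=\eps(e_P+\frac12)-\frac12$.
In a uniformly random order, $e_P-b_P(v)$ is uniform on $\{0,\dots,e_P\}$.
If $a\le0$, then $v$ is never flagged by $P$.
Otherwise, fewer than $a+1<2\eps(e_P+\frac12)$ values cause a flag, so the probability is at most
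$2\eps$.
With the number of flags as objective, Lemma~\ref{lem:seed} finds an order with at most
$4\eps|W|+1/n\le5\eps|W|$ flagged vertices.
Every other vertex has $b(v)\le(1-\eps)(e_A+e_B+1)\le(1-\eps)w_v$.

Let $J$ record the entries chosen by the greedy step, with $J_u=1$ if $u$ stays uncolored.
If $v$ stays uncolored, then each of its entries is blank or hit, so $\beta(v,J)\ge1$.
If $v$ is also not flagged, it contributes at least $\eps$ to the sum in
Lemma~\ref{lem:lists}(a).
Since $\eta\le301\eps^2$, there are at most $301\eps|W|$ such vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose phase $i$ starts with $R_i\subseteq U$ and $|U|\le pn$, where $p=p_i$.
It colors no vertex of $R_i\supseteq R_{i+1}$, and $|U\setminus W|\le p^2n/100$ by
Lemma~\ref{lem:reserve}.
So a slow phase leaves at most $(0.75p+0.01p^2)n\le0.9pn$ vertices uncolored.
A fast phase leaves at most $(306p^{1.01}+0.01p^2)n\le p^{1.005}n$, since $p\le\log^{-4}n$ and $n$
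is large.
By induction, fewer than one vertex is uncolored after the last phase.

Each phase has $O(1)$ rounds, for a total of $O(\log\log n)$.
To count bits, note that $\rho_i=\Theta(p^6)$ and $\ell=O(p^{-0.06})$.
Hence Lemmas~\ref{lem:prepare} and~\ref{lem:lists} cost $O(pn\cdot p^{-0.06-1/3}+\sqrt n)$ bits.
In a fast phase $\log n\le p^{-1/4}$, so by Lemma~\ref{lem:lists}(b) the exchanged edges cost
$O(pn\,\ell^3\log n)=O(pn\cdot p^{-0.43})$ bits.
The remaining steps cost $O(pn+\sqrt n)$.
The total is $\sum_iO(n\sqrt{p_i}+\sqrt n)=O(n)$.
\end{proof}

\section{Randomized Upper Bound for Overlapping Edges}\label{sec:overlap}

We now allow $E_A$ and $E_B$ to intersect, and prove the second theorem.

\OverlapUB*

Let $m=\Delta+1$.
For a vertex $v$, let $\bar e_v$ be the number of non-adjacent pairs in $N(v)$.
We measure how far $N[v]$ is from an $m$-clique by
\[
  z_v=1+(\Delta-d_v)+\bar e_v/m .
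\]
The players do not know this number; it appears only in the analysis.

\subsection{Guessing a Neighborhood}

For an integer $j\ge0$, player $P$ guesses that the neighborhood of $v$ is
\[
  S_{P,j}=N_P(v)\cup\big\{u:|N_P(u)\cap N_P(v)|\ge m/2^j\big\}.
\]

\begin{lemma}\label{lem:guess}
Both players have $|S_{P,j}\setminus N[v]|\le2^{j+1}z_v$.
At least one of them has $|N(v)\setminus S_{P,j}|\le2m/2^j+\sqrt{z_vm}$.
\end{lemma}

\begin{proof}
The number of edges from $N(v)$ to the outside of $N[v]$ is at most
\[
  d_v(\Delta-1)-2\Big(\tbinom{d_v}{2}-\bar e_v\Big)=d_v(\Delta-d_v)+2\bar e_v\le2z_vm .
\]
Every vertex of $S_{P,j}\setminus N[v]$ receives at least $m/2^j$ of them, which proves the first
claim.

Let $Y_P=N(v)\setminus S_{P,j}$.
Then $Y_A\subseteq N_B(v)$ and $Y_B\subseteq N_A(v)$, and the two sets are disjoint.
By the definition of $S_{A,j}$, each vertex of $Y_A$ has fewer than $m/2^j$ edges of $E_A$ into
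$Y_B$.
Symmetrically, each vertex of $Y_B$ has fewer than $m/2^j$ edges of $E_B$ into $Y_A$.
Counting the pairs between the two sets gives
\[
  |Y_A||Y_B|\le(|Y_A|+|Y_B|)\,m/2^j+\bar e_v .
\]
If the smaller set has size $a>0$, dividing by the larger size gives $a\le2m/2^j+\bar e_v/a$.
Hence $a\le2m/2^j+\sqrt{\bar e_v}$, and $\bar e_v\le z_vm$.
\end{proof}

Let $T_{P,j}\subseteq[m]$ be the set of colors that do not appear on $S_{P,j}$.

\begin{Algorithm}\label{alg:search}
Finding an available color for an uncolored vertex $v$.
Repeat until success:
\begin{enumerate}
\item With public coins, pick a player $P$ uniformly, pick $j\ge0$ with probability proportional
  to $(j+1)^{-3}$, and draw $2^j$ independent uniform colors from $[m]$.
\item Player $P$ sends the position of the first drawn color that lies in $T_{P,j}$, or reports
  that there is none.
\item If there is one, the other player says whether it appears on their neighbors of $v$.
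  If it does not, $v$ takes this color.
\end{enumerate}
\end{Algorithm}

\begin{lemma}\label{lem:search}
If $v$ has $\lambda\ge1$ available colors, then Algorithm~\ref{alg:search} finds one with
$O(\phi_v(\lambda))$ bits in expectation, where $\phi_v$ is the decreasing function
\[
  \phi_v(\lambda)=\sqrt{m/\lambda}+\frac m\lambda\min\big\{1,\sqrt{z_v/\lambda}\big\}.
\]
\end{lemma}

\begin{proof}
The color found is available because $N_P(v)\subseteq S_{P,j}$.
An iteration costs $O(j+1)$ bits, which is $O(1)$ in expectation.
By Wald's identity, the expected total cost is $O(1/\pi)$, where $\pi$ is the success probability
of one iteration.
For $j=0$ we have $S_{P,0}=N_P(v)$, and the iteration succeeds if the drawn color is available.
So $\pi=\Omega(\lambda/m)$.

Let $\theta=\min\{\lambda/(4z_v),\,m/\lambda\}$, and suppose that $\theta\ge1$.
Take $j=\lfloor\log\theta\rfloor$, let $P$ be the player from the second claim of
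Lemma~\ref{lem:guess}, and write $T=T_{P,j}$.
An available color outside $T$ appears on $S_{P,j}\setminus N[v]$.
Hence $T$ contains at least $\lambda-2^{j+1}z_v\ge\lambda/2$ available colors.
A color in $T$ that is not available appears on $N(v)\setminus S_{P,j}$.
Using $2^j\le m/\lambda$ and $4^j\le m/(4z_v)$, we get
\[
  |T|\le\lambda+2m/2^j+\sqrt{z_vm}\le4m/2^j .
\]
Thus $x=2^j|T|/m$ is at most $4$, and some drawn color is in $T$ with probability at least
$1-e^{-x}\ge x/5$.
The first such color is uniform in $T$.
So, given this $P$ and $j$, the iteration succeeds with probability at least
$2^j\lambda/(10m)$.
It follows that
\[
  \pi=\Omega\Big(\frac{\lambda}{m}\cdot\frac{2^j}{(j+1)^3}\Big)
     =\Omega\Big(\frac\lambda m\sqrt\theta\Big).
\]
In all cases the cost is $O(\frac m\lambda\min\{1,\theta^{-1/2}\})$, and
$\theta^{-1/2}\le2\sqrt{z_v/\lambda}+\sqrt{\lambda/m}$.
\end{proof}

\subsection{The Full Protocol}

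Lemma~\ref{lem:search} improves on the cost $m/\lambda$ of plain sampling when $\lambda$ is much
larger than $z_v$.
A standard round of random color trials~\cite{MR02,EPS15} ensures that $\lambda$ is rarely much
smaller than $z_v$.

\begin{Algorithm}\label{alg:overlap}
An $O(n)$ communication protocol for overlapping edge sets.
\begin{enumerate}
\item With public coins, each vertex is \emph{early} or \emph{late} with equal probability, and
  each early vertex draws a uniform color from $[m]$, all independently.
  An early vertex keeps its color if no neighbor drew the same one.
  Each player sends $n$ bits to decide this.
\item Color the other early vertices by Algorithm~\ref{alg:search}, in any order.
\item Color the late vertices by Algorithm~\ref{alg:search}, in a uniformly random order.
\end{enumerate}
\end{Algorithm}

\begin{lemma}\label{lem:repeats}
Let $Z_v$ be the number of colors kept by at least two neighbors of $v$ in Step~1.
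Then $\E[1/(Z_v+1)]\cdot\bar e_v/m=O(1)$.
\end{lemma}

\begin{proof}
Write $Z=Z_v$ and $\mu=\E Z$, and assume that $\bar e_v>0$.
Fix a color and a non-adjacent pair $u,u'\in N(v)$.
With probability at least $(2m)^{-2}(1-\frac1{2m})^{3\Delta}\ge1/(32m^2)$, both draw this color
and no other vertex of $N(v)\cup N(u)\cup N(u')$ does.
For a fixed color, these events are disjoint over the pairs.
Hence $\mu\ge\bar e_v/(32m)$.

To bound the variance, fix an outcome of Step~1, and for each color counted by $Z$ fix two
neighbors of $v$ that keep it.
Now resample the choices of one vertex $x$.
A color stops being counted only if $x$ is one of its two fixed vertices, or if $x$ is adjacent
to one of them and newly draws that color.
So at most two colors are lost.
Summed over $x$, the expected number of lost colors is at most $(2+2\Delta/(2m))Z\le3Z$.
Proposition~\ref{prop:es} gives $\Var Z\le6\mu$, so $\Pr[Z<\mu/2]\le24/\mu$.
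Therefore $\E[1/(Z+1)]\le26/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
The output is always proper, so it suffices to show that each vertex $v$ costs $O(1)$ bits in
expectation.
Note that $\phi_v(\lambda)\le2m/\lambda$ for $\lambda\le m$.
If $d_v\le\Delta/2$, then $v$ always has $m/2$ available colors and we are done.

Otherwise, let $D$ be the number of late neighbors of $v$.
By Proposition~\ref{prop:hoeffding}, we have $D<d_v/4$ with probability at most $e^{-\Delta/16}$.
This event contributes $O(me^{-\Delta/16})=O(1)$ to the expected cost.
So condition on an outcome of Step~1 with $D\ge d_v/4$, and note that $D+1\ge m/8$.
If $v$ is early, it has at least $D+1$ available colors and costs $O(1)$.

If $v$ is late, the number $I$ of neighbors colored after $v$ is uniform on $\{0,\dots,D\}$.
At its turn, $v$ has at least $1+I+y$ available colors, where $y=\Delta-d_v+Z_v$.
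Up to a constant factor, its expected cost is at most
\[
  \frac1m\sum_{k=1}^m\phi_v(k+y)
  \le\sum_{k=1}^m\frac1{\sqrt{mk}}+\sum_{y<\lambda\le z_v}\frac1\lambda
     +\sqrt{z_v}\sum_{\lambda>z_v}\lambda^{-3/2}
  \le5+\frac{z_v}{y+1}\le6+\frac{\bar e_v/m}{Z_v+1}.
\]
By Lemma~\ref{lem:repeats}, the right side has expectation $O(1)$ over Step~1.
\end{proof}

\section{Lower Bounds}

We first show that the two upper bounds are tight throughout the range of $\Delta$.

\begin{theorem}\label{thm:lb-linear}
For $1\le\Delta\le n/2-1$, every randomized protocol that finds a $(\Delta+1)$-coloring with
probability $2/3$ needs $\Omega(n)$ bits, even if Alice holds all the edges.
\end{theorem}

\begin{proof}
Let $m=\Delta+1$, and fix $\lfloor n/(2m)\rfloor\ge n/(4m)$ disjoint groups of $2m$ vertices.
In each group, independently, put one clique on a uniformly random set of $m$ vertices and
another on its complement.
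A fixed $m$-coloring is proper on a group only if it uses each color twice there and the random
set contains one vertex of each color.
This has probability at most
\[
  2^m\Big/\binom{2m}{m}=\prod_{i=1}^m\frac{i}{2i-1}\le(2/3)^{m/2}.
\]
So a fixed coloring is proper with probability at most $(2/3)^{n/8}$.
Once the coins are fixed, a protocol with $C$ bits lets Bob output at most $2^{C+1}$ colorings.
Hence $2^{C+1}(2/3)^{n/8}\ge2/3$.
\end{proof}

The other two bounds are reductions from \emph{list non-equality}.
Here Alice has $x_1,\dots,x_r$ and Bob has $y_1,\dots,y_r$, all from a set of size $K\ge2$, and
they must decide whether $x_i\ne y_i$ for every $i$.
We call $(x_i,y_i)$ an \emph{item}.

\begin{proposition}[\cite{MS82}]\label{prop:lne}
Every deterministic protocol for list non-equality needs $r\log K$ bits.
\end{proposition}

\begin{proof}
The $K\times K$ matrix with zeros on the diagonal and ones elsewhere is non-singular.
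The communication matrix is its $r$-th Kronecker power, and so has rank $K^r$.
Deterministic communication is at least the logarithm of the rank.
\end{proof}

The reductions may run a coloring protocol on an input that violates its promise.
In that case we cut it off at its worst-case length, and assume nothing about its output.

\begin{theorem}\label{thm:lb-overlap}
For $1\le\Delta\le n/3$, the deterministic communication complexity of $(\Delta+1)$-coloring with
overlapping edge sets and known $\Delta$ is $\Theta(n\Delta)$.
\end{theorem}

\begin{proof}
For the upper bound, run the greedy algorithm, with both players sending $X_P(v)$ in $\Delta+1$
bits at each vertex.
For the lower bound, Theorem~\ref{thm:lb-linear} lets us assume that $\Delta$ exceeds a large
constant.
Suppose there is a protocol with $C$ bits.

Choose an even integer $h\in[0.52\Delta,0.53\Delta]$.
By the Gilbert--Varshamov bound, there is a binary code of length $h/2$ and distance at least
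$h/8$ with $2^\kappa$ words, where $\kappa=\Omega(\Delta)$ is an integer.
Our items are pairs of codewords.
Let $\hat x\in\{0,1\}^h$ be the word $x$ followed by its complement.
The number of positions $j$ with $\hat x_j=0$ and $\hat y_j=1$ is the Hamming distance between
$x$ and $y$.

Use $\Delta+1$ vertices for a public star, and form as many \emph{blocks} of $2h+1$ vertices as
possible from the rest.
The blocks contain $r=\Omega(n)$ vertices in total.
Identify each block with $\mathbb Z_{2h+1}$, and say that vertex $a$ \emph{owns} the pairs
$\{a,a+j\}$ for $j\in[h]$.
Every pair within a block has exactly one owner.

Given $r$ items, assign one to each block vertex.
If $a$ has the item $(x,y)$, then Alice takes the edge $\{a,a+j\}$ when $\hat x_j=1$, and Bob
takes it when $\hat y_j=0$.
Thus $a$ owns at least $h/8$ non-edges if $x\ne y$, and none if $x=y$.
If all items are unequal, every block vertex has degree at most $2h-h/8\le\Delta$, so the promise
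holds.

Now consider any proper $(\Delta+1)$-coloring of this graph.
Within a color class of a block, all vertices but at most one own a pair inside the class.
Such a pair is a non-edge, so it certifies that the item of its owner is unequal.
The coloring therefore certifies at least $2h-\Delta\ge(2h+1)/27$ items in each block, and $r/27$
items in total.

We use this to solve list non-equality with $2r$ items.
While more than $r$ items are uncertified, the players run the protocol on the first $r$ of them.
Alice sends her output in $O(n\log\Delta)$ bits, and both check it against their edges.
If it is not a proper $(\Delta+1)$-coloring, then some item is equal and they stop.
After at most $27$ runs, at most $r$ items are left, and Alice sends her side of them.
By Proposition~\ref{prop:lne},
\[
  27C+O(n\log\Delta)+r\kappa\ge2r\kappa .
\]
Since $r\kappa=\Omega(n\Delta)$ and $\Delta$ is large, $C=\Omega(n\Delta)$.
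\end{proof}

By Brooks' theorem~\cite{Bro41}, a graph of maximum degree $\Delta\ge3$ without a
$(\Delta+1)$-clique has a $\Delta$-coloring.
Saving this one color is expensive.

\begin{theorem}\label{thm:lb-brooks}
There is a constant $\gamma>0$ such that the following holds for $3\le\Delta\le\gamma n$.
Every deterministic protocol that $\Delta$-colors all graphs of maximum degree $\Delta$ without a
$(\Delta+1)$-clique needs $\Omega(n\log(n/\Delta))$ bits, even when the edges are partitioned.
\end{theorem}

\begin{proof}
Let $h=\lfloor(\Delta+1)/2\rfloor\ge2$, $r=\lfloor n/(6\Delta+6)\rfloor$ and $s=8r$.
Given a protocol with $C$ bits, we solve list non-equality with $r$ items from $\mathbb Z_s^h$.
View the inputs as $r\times h$ matrices $x$ and $y$, whose rows form the items.

We first make the entries within each column distinct.
A position $(i,j)$ is \emph{crowded} for a player if their entry there occurs elsewhere in column
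$j$ of their matrix.
Adding the same uniformly random matrix to $x$ and $y$ preserves all equalities between them, and
makes a position crowded for a given player with probability at most $(r-1)/s$.
By Lemma~\ref{lem:seed}, the players find a shift with at most $rh/4$ crowded positions in total.
They announce these positions, and compare $x_{ij}$ with $y_{ij}$ at each one.
They then replace both entries by new symbols reserved for that position, using the same symbol
if the entries were equal and two different symbols otherwise.
This costs $\frac14rh\log s+O(n)$ bits, and each column now has an alphabet of size $10r$.

Create a vertex $(j,\alpha)$ for every column $j$ and every symbol $\alpha$ of its alphabet.
For each row $i$, create a \emph{core} of $\Delta+1-h\ge h$ vertices, among them
$a_{i1},\dots,a_{ih}$.
This uses at most $r(\Delta+1+9h)\le n$ vertices.
Let $V_i$ consist of the $i$-th core and the $h$ vertices $(j,x_{ij})$.
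The sets $V_i$ are disjoint and have size $\Delta+1$.
Alice takes all pairs within each $V_i$ except the pairs $\{a_{ij},(j,x_{ij})\}$.
Bob takes the matching formed by all pairs $\{a_{ij},(j,y_{ij})\}$.
The two edge sets are disjoint, and the maximum degree is $\Delta$.
A $(\Delta+1)$-clique stays connected when Bob's matching is removed, so it must be some $V_i$,
and then $x_i=y_i$.
Hence the promise holds if all items are unequal.

In that case, the protocol gives two vertices of each $V_i$ the same color.
They must be $a_{ij}$ and $(j,x_{ij})$ for some $j$ with $x_{ij}\ne y_{ij}$.
So for each $i$, Alice finds such a monochromatic pair in her output and sends $j$ and $x_{ij}$.
The players accept if she finds one for every $i$ and Bob confirms all $r$ inequalities.
This decides list non-equality, and the last step costs
$r\log s+O(n)\le\frac12rh\log s+O(n)$ bits.
Proposition~\ref{prop:lne} gives $C\ge\frac14rh\log s-O(n)$.
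As $rh=\Omega(n)$ and $s=\Omega(n/\Delta)$, the theorem follows for small enough $\gamma$.
\end{proof}

\section{Open Problems}

The number of bits in Theorem~\ref{thm:det} is optimal, but we have no lower bound on the number
of rounds.
With randomness and $O(n\log^3n)$ bits, one round is enough~\cite{ACK19}.

\begin{problem}
How many rounds are needed for $(\Delta+1)$-coloring with $O(n)$ bits?
\end{problem}

Theorem~\ref{thm:overlap} still assumes that $\Delta$ is given.
Our estimate of $\Delta$ in Lemma~\ref{lem:prepare} adds up the degrees of the two players, which
fails when their edges overlap.

\begin{problem}
Do $O(n)$ bits suffice for randomized protocols when the edge sets overlap and $\Delta$ is
unknown?
\end{problem}

Finally, list non-equality is easy with randomness, so Theorem~\ref{thm:lb-brooks} says nothing
about randomized protocols.

\begin{problem}
Is there a randomized $O(n)$-bit protocol for $\Delta$-coloring when $\Delta\ge3$?
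\end{problem}

\begin{thebibliography}{CMNS25}

\bibitem[ACGS23]{ACGS23}
S.~Assadi, A.~Chakrabarti, P.~Ghosh, and M.~Stoeckl.
Coloring in graph streams via deterministic and adversarially robust algorithms.
In \emph{PODS}, 2023. arXiv:2212.10641.

\bibitem[ACK19]{ACK19}
S.~Assadi, Y.~Chen, and S.~Khanna.
Sublinear algorithms for $(\Delta+1)$ vertex coloring.
In \emph{SODA}, 2019.

\bibitem[BKM20]{BKM20}
P.~Bamberger, F.~Kuhn, and Y.~Maus.
Efficient deterministic distributed coloring with small bandwidth.
In \emph{PODC}, 2020.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Bro41]{Bro41}
R.~L.~Brooks.
On colouring the nodes of a network.
\emph{Proceedings of the Cambridge Philosophical Society}, 37, 1941.

\bibitem[CDN26]{CDN26}
Y.-J.~Chang, N.~Dolatabadi, and H.~T.~Nguyen.
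Communication-efficient $(1+\varepsilon)\Delta$-edge coloring and Lov\'asz local lemma.
arXiv:2609.39359, 2026.

\bibitem[CMNS25]{CMNS25}
Y.-J.~Chang, G.~Mishra, H.~T.~Nguyen, and F.~D.~Salim.
Round and communication efficient graph coloring.
In \emph{PODC}, 2025. arXiv:2412.12589.

\bibitem[EPS15]{EPS15}
M.~Elkin, S.~Pettie, and H.-H.~Su.
$(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting.
In \emph{SODA}, 2015.

\bibitem[FM25]{FM25}
M.~Flin and P.~Mittal.
$(\Delta+1)$ vertex coloring in $O(n)$ communication.
\emph{Distributed Computing}, 2025. arXiv:2404.19081.

\bibitem[GK21]{GK21}
M.~Ghaffari and F.~Kuhn.
Deterministic distributed vertex coloring: simpler, faster, and without network decomposition.
In \emph{FOCS}, 2021.

\bibitem[HMT88]{HMT88}
A.~Hajnal, W.~Maass, and G.~Tur\'an.
On the communication complexity of graph properties.
In \emph{STOC}, 1988.

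\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[MR02]{MR02}
M.~Molloy and B.~Reed.
\emph{Graph Colouring and the Probabilistic Method}.
Springer, 2002.

\bibitem[MS82]{MS82}
K.~Mehlhorn and E.~M.~Schmidt.
Las Vegas is better than determinism in VLSI and distributed computing.
In \emph{STOC}, 1982.

\bibitem[New91]{New91}
I.~Newman.
Private vs.\ common random bits in communication complexity.
\emph{Information Processing Letters}, 39, 1991.

\bibitem[Yao79]{Yao79}
A.~C.-C.~Yao.
Some complexity questions related to distributive computing.
In \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
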